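\documentclass{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{\mathscr{P}}
\def\dP{\dot{\mathscr{P}}}
\def\drho{\dot\rho}

\begin{document}

\title[Randers geodesics by first variation]
      {Randers geodesics under a homothetic wind: \\ a proof by first variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robles's description of Randers geodesics under a homothetic wind is deduced
from the factorization of a quadratic and a reparameterization of curves.
\end{abstract}

\maketitle


\section{Introduction}

A Randers metric measures travel time on a Riemannian manifold swept by a mild
wind. When the wind is an infinitesimal homothety, C.~Robles \cite{R07} showed
that the Randers geodesics are the Riemannian geodesics, run at a suitable speed
and carried along by the wind. By the classification of Bao, Robles and Shen
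\cite{BRS04}, this covers every Randers space of constant flag curvature.

This note gives a short proof of her theorem. The idea is that \emph{a curve
fails to be a geodesic exactly when some variation with fixed endpoints lowers
its speed at every instant}. Unlike length, this criterion involves only a sign
at each instant. The sign is the same whether we measure Randers speed from the
ground or Riemannian speed from a frame drifting with the wind.

The theorem is stated in Subsection \ref{sec:result}, where earlier proofs are
discussed, and proved in Section \ref{sec:proof}. Throughout,
\begin{itemize}
  \item[$\circ$] manifolds, vector fields and curves are smooth;
  \item[$\circ$] a curve is \emph{regular} if its velocity never vanishes;
  \item[$\circ$] tangent vectors are written $y$, with the base point suppressed.
\end{itemize}


\subsection{The navigation metric}

Let $(\mathcal M,h)$ be a Riemannian manifold with norm $|\cdot|$, and let $W$ be
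a vector field with maximal local flow $\varphi_t$. Neither $h$ nor $W$ need be
complete. The Randers metric solving Zermelo's navigation problem on
$M=\{|W|<1\}$ is
\begin{equation}
\label{eqn:F}
  F(y)=\frac{\sqrt{\lambda|y|^2+h(W,y)^2}-h(W,y)}{\lambda}\,,
  \qquad \lambda=1-|W|^2 .
\end{equation}
It is positively homogeneous of degree one, and it is smooth and positive away
from the zero section.


\subsection{The theorem}
\label{sec:result}

\begin{theorem}[Robles {\cite[Theorem 2]{R07}}]
\label{thm:main}
Suppose that $\mathcal L_Wh=\sigma h$ for a constant $\sigma$. Let
$\rho:I\to\mathcal M$ and $\P:I\to M$ be curves on an interval $I$, related by
\[
  \P(t)=\varphi_t(\rho(t))\,.
\]
Then the following are equivalent:
\begin{itemize}
  \item[$\circ$] $\P$ is a geodesic of $F$ with $F(\dP)=1$;
  \item[$\circ$] $\rho$ is a geodesic of $h$ with $|\drho(t)|^2=e^{-\sigma t}$.
\end{itemize}
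\end{theorem}

After shrinking $\varepsilon$, any curve $\P:(-\varepsilon,\varepsilon)\to M$
has a partner $\rho(t)=\varphi_{-t}(\P(t))$, and any curve $\rho$ with
$\rho(0)\in M$ has a partner $\P$. So the theorem describes all the unit speed
geodesics of $F$, as asserted in \cite{R07}.

Robles verifies the geodesic equation in coordinates, using previously computed
formulas that relate the sprays of $F$ and $h$. Huang and Mo \cite{HM11} extended
the result to Finsler backgrounds. Javaloyes and Vit\'orio \cite{JV14} prove a
further extension by Legendre duality and a comparison of Hamiltonian flows, a
method that goes back to Katok \cite{K73} when $\sigma=0$.

Closest to this note are the short proofs by local minimization. They must
contend with the fact that a competitor which arrives early has a different
endpoint in the drifting frame. Brody, Gibbons and Meier \cite{BGM16} regard that
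endpoint as a moving target, and give an interception argument for each
implication. Xu, Matveev, Yan and Zhang \cite[\S4]{XMYZ19} build on Foulon and
Matveev's treatment of $\sigma=0$ \cite{FM18}. If $\P$ is not locally minimizing,
they choose a second smooth curve of exactly the same length and pull it back to
contradict the uniqueness of short minimizers. For the converse they match
initial vectors. To pass between these arguments and the geodesic equation one
needs the theorem that its solutions are the local minimizers, and with it the
exponential map and the Gauss lemma.

The proof below needs no theorem on minimizers, no existence or uniqueness of
geodesics, no formula for a spray and no Legendre transform. The time interval
and the endpoints stay fixed in both frames, and one identity gives both
implications for every $\sigma$.

The drifting frame and the matching of the two speed conditions are taken from
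\cite{R07,BGM16}. Lemma \ref{lem:slow} is an elementary analogue of the
Lorentzian fact that a causal curve other than a null pregeodesic can be deformed
into a timelike curve with the same endpoints \cite[Chapter 10]{ON83}. The
contribution here is to combine that lemma with the identity (\ref{eqn:key}).


\subsection{Geodesics}

Let $N$ be a Finsler metric, such as $F$ or $|\cdot|$, and let $c$ be a regular
curve on $[a,b]$. A \emph{variation} of $c$ is a smooth family of curves $c_s$ on
$[a,b]$, defined for $s$ near $0$, with $c_0=c$ and \emph{with the same endpoints
as $c$}. Write
\[
  L(s)=\int_a^b N(\dot c_s)\,dt\,,\qquad
  \delta N(\dot c)=\frac{\partial}{\partial s}\Big|_{s=0}N(\dot c_s)\,.
\]
As usual, $c$ is a \emph{geodesic} if $L'(0)=0$ for every variation. Its speed
need not be constant. The Euler--Lagrange equation of this problem is the
geodesic equation
$\ddot c^{\,i}+2G^i(c,\dot c)=\frac{d}{dt}\big(\ln N(\dot c)\big)\dot c^{\,i}$
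used in \cite{R07}, where the $G^i$ are the spray coefficients of $N$; see
\cite[Chapter 5]{BCS00}. A regular curve on an arbitrary interval is a geodesic
if its restrictions to compact subintervals are.


\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Slowing a curve}

Say that a variation \emph{slows} $c$ if $\delta N(\dot c)<0$ at every
$t\in[a,b]$.

\begin{lemma}
\label{lem:slow}
A regular curve $c$ on $[a,b]$ is a geodesic if and only if no variation slows it.
\end{lemma}

\begin{proof}
A variation that slows $c$ has $L'(0)<0$, so a geodesic admits none.

If $c$ is not a geodesic, some variation has $L'(0)\neq0$. Replacing $s$ by $-s$
if necessary, we have $L'(0)<0$. Reparameterize each $c_s$ over $[a,b]$ so that by
time $t$ it has covered the same fraction of its length as $c$ has. This changes
neither $c_0$ nor the endpoints. It is smooth in $(s,t)$ by the implicit function
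theorem, since $c_s$ is regular for small $s$. Now
\[
  N(\dot c_s)=\frac{L(s)}{L(0)}\,N(\dot c)\,,\qquad\text{so}\qquad
  \delta N(\dot c)=\frac{L'(0)}{L(0)}\,N(\dot c)<0\,. \qedhere
\]
\end{proof}


\subsection{Comparison of the two speeds}

By (\ref{eqn:F}), $\lambda F(y)F(-y)=|y|^2$ and
$\lambda\big(F(y)-F(-y)\big)=-2h(W,y)$. Put $\mu(y)=\lambda\big(1+F(-y)\big)>0$.
Then
\[
  \mu(y)\big(F(y)-1\big)=|y|^2-2h(W,y)-\lambda=|y-W|^2-1\,.
\]
The hypothesis on $W$ gives $\frac{d}{dt}\varphi_t^*h=\sigma\varphi_t^*h$, so
$\varphi_t^*h=e^{\sigma t}h$. For \emph{any} curves related by
$\P(t)=\varphi_t(\rho(t))\in M$, the chain rule gives $\dP-W=d\varphi_t(\drho)$.
Taking $y=\dP$ above, we obtain
\begin{equation}
\label{eqn:key}
  \mu(\dP)\big(F(\dP)-1\big)=e^{\sigma t}|\drho|^2-1\,.
\end{equation}


\subsection{Conclusion}
\label{sec:conclusion}

By (\ref{eqn:key}), the conditions $F(\dP)=1$ and $|\drho|^2=e^{-\sigma t}$ are
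equivalent. Assume they hold, so that both curves are regular, and restrict to a
compact interval $[a,b]\subset I$. The formulas
\[
  \P_s(t)=\varphi_t(\rho_s(t))\,,\qquad \rho_s(t)=\varphi_{-t}(\P_s(t))
\]
turn variations of $\rho$ into variations of $\P$, and back. (They make sense for
small $s$ because $[a,b]$ is compact, while $M$ and the domain of the flow are
open.) Apply (\ref{eqn:key}) to $\P_s$ and $\rho_s$, and differentiate at $s=0$.
Since $F(\dP)-1=0$, the derivative of $\mu$ drops out:
\[
  \mu(\dP)\;\delta F(\dP)=2e^{\sigma t/2}\;\delta|\drho|\,.
\]
Both coefficients are positive, so $\P_s$ slows $\P$ if and only if $\rho_s$
slows $\rho$. By Lemma \ref{lem:slow}, $\P$ is a geodesic of $F$ if and only if
$\rho$ is a geodesic of $h$. \hfill Q.E.D.


\subsection{The Finsler case}

The same argument recovers the extension in \cite{HM11}. Replace $|\cdot|$ by a
Finsler metric $H$ with $\varphi_t^*H=e^{\sigma t/2}H$. On $M=\{H(-W)<1\}$, let
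$F$ be the Finsler metric whose unit balls are those of $H$ translated by $W$.

The functions $F$ and $K(y)=H(y-W)$ equal $1$ on the same hypersurface of $TM$,
and are less than $1$ on the same side of it. Their differentials do not vanish
there, by the homogeneity of $F$ and $H$. Hence $dK=\nu\,dF$ at points of this
hypersurface, for a positive function $\nu$. Since
$K(\dP)=e^{\sigma t/2}H(\drho)$, the conditions $F(\dP)=1$ and
$H(\drho)=e^{-\sigma t/2}$ are equivalent. When they hold, corresponding
variations satisfy
\[
  \nu(\dP)\;\delta F(\dP)=e^{\sigma t/2}\;\delta H(\drho)\,,
\]
and Lemma \ref{lem:slow} shows that $\P$ is a geodesic of $F$ if and only if
$\rho$ is a geodesic of $H$.


\end{document}
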